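# A short proof that integral extensions preserve the denseness of the invertible group

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

*Dawson and Feinstein proved that if a commutative Banach algebra has dense invertible group then so do its integral extensions. We give a short, self-contained proof of their theorem, including its form for incomplete algebras, using only the factor theorem and one contraction estimate. An example shows that their extra hypothesis in the incomplete case cannot be dropped.* [MSC: 46J05, 46H05]

## Introduction

This note concerns normed algebras, $A$, whose group of invertible elements, $G(A)$, is dense. All algebras below are commutative, complex and unital.

The property was studied for $C^*$-algebras by Robertson [7], and it is the case of rank one in Rieffel's theory of topological stable rank [6]. The main theorem of Dawson and Feinstein [4] is that it passes from a Banach algebra to every integral extension. More generally, they prove this for any normed algebra which is a full subalgebra of its completion. The theorem also appears in Section 4.2 of [3], and it is applied in [2] to construct uniform algebras. Higher stable ranks of integral extensions are considered in [8].

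The proof in [4] has three stages.

1. Invertibility in an Arens-Hoffman extension of a Banach algebra is expressed in terms of a resultant.
2. The resultant is made invertible by a chain of perturbations, obtained by applying the inverse function theorem for Banach spaces to its successive derivatives.
3. The result is transferred to general integral extensions, using the universal property of Arens-Hoffman extensions, an identification of their completions, and the resultant once more.

Our proof dispenses with the first and third stages. If $P(b)=0$ then $b-a$ divides $P(a)$, so $b-a$ is invertible whenever $P(a)$ is. This familiar piece of algebra lets us work in the given extension, with any integral equation for $b$.

From the second stage we keep the idea of descending through the derivatives of a polynomial, which is due to Dawson and Feinstein. (They also cite [5] for the local invertibility of polynomial maps.) We carry out the descent on one fixed open set, so there are no errors to accumulate, and we need only approximate solutions of polynomial equations. The classical simplified Newton iteration supplies these in a few lines, whether or not the algebra is complete. Thus the proof uses no resultants, auxiliary extensions, completions or inverse function theorem.

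At the end of Section 2 we answer Question 4 of [4] by an example, which is independent of the proof. Results and questions in [4] are numbered as in its 2002 arXiv version.

## 1. Notation and Preliminaries

By an *extension* of a normed algebra $A$ we mean a normed algebra $B$ which contains $A$ as a subalgebra with the same identity, the inclusion being continuous. (In particular, it may be isometric.) The extension is *integral* if every element of $B$ is a root of a monic polynomial over $A$.

A normed algebra $A$ is *full* in its completion, $\widetilde A$, if $G(A)=A\cap G(\widetilde A)$. Every Banach algebra satisfies this trivially. Since $G(\widetilde A)$ is open in $\widetilde A$, fullness implies that $G(A)$ is open in $A$, and this is the hypothesis we shall use.

For a polynomial $P(x)=\sum_j p_jx^j$ over $A$, put
$$D_P(x,y)=\sum_{j\ge1}p_j\,(x^{j-1}+x^{j-2}y+\cdots+y^{j-1}).$$
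Then, with $P'$ denoting the formal derivative,
$$P(x)-P(y)=(x-y)\,D_P(x,y)\qquad\text{and}\qquad D_P(x,x)=P'(x).\tag{1}$$

## 2. Integral Extensions

THEOREM 2.1. Let $A$ be a normed algebra in which $G(A)$ is open and dense, and let $B$ be an integral extension of $A$. Then for every $b\in B$ and $\varepsilon>0$ there is $a\in A$ with $\|a\|<\varepsilon$ and $b-a\in G(B)$. In particular, $G(B)$ is dense in $B$.

*Proof.* Let $U=\{a\in A:\|a\|<\varepsilon\}$, and let $P$ be a monic polynomial over $A$, of degree $n$, with $P(b)=0$. By (1),
$$P(a)=(a-b)\,D_P(a,b)\qquad(a\in A),$$
so it is enough to find $a\in U$ with $P(a)\in G(A)$. The $n$th derivative of $P$ is the invertible constant $n!$. It therefore suffices to prove the following for every polynomial $Q$ over $A$:

> *If $Q'$ takes an invertible value on $U$, then so does $Q$.*

Suppose that $c\in U$ and $Q'(c)\in G(A)$. Multiplying $Q$ by $Q'(c)^{-1}$, we may assume that $D_Q(c,c)=Q'(c)=1$. By continuity there is a closed ball $V\subseteq U$, with centre $c$ and radius $r>0$, such that $\|1-D_Q(x,y)\|\le 1/2$ for all $x,y\in V$.

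Since $G(A)$ is dense, we can choose $u\in G(A)$ with $\|u-Q(c)\|\le r/2$. Put $T(x)=x+u-Q(x)$. By (1),
$$\|T(x)-T(y)\|=\|(x-y)(1-D_Q(x,y))\|\le\tfrac12\|x-y\|\qquad(x,y\in V).$$
Also $\|T(c)-c\|\le r/2$, so $T$ maps $V$ into $V$. Hence the iterates $c_k=T^k(c)$ lie in $V$, and
$$\|u-Q(c_k)\|=\|c_{k+1}-c_k\|\le 2^{-k-1}r\to0 .$$
Since $G(A)$ is open, $Q(c_k)\in G(A)$ for all large $k$. $\square$

This contains each of the three forms of the theorem in [4], namely Theorem 2.1, Corollary 2.2 and Theorem 2.3 of that paper.

COROLLARY 2.2 (Dawson and Feinstein). Let $A$ be a Banach algebra, or more generally a normed algebra which is full in its completion. If $G(A)$ is dense in $A$, then $G(B)$ is dense in $B$ for every integral extension $B$ of $A$. This applies in particular to the Arens-Hoffman extension $A_\alpha=A[x]/(\alpha(x))$ by a monic polynomial $\alpha(x)$.

*Proof.* As noted in Section 1, $G(A)$ is open, so Theorem 2.1 applies. For the last assertion, an Arens-Hoffman norm extends the norm of $A$. Moreover $A_\alpha$ is integral over $A$, as is every ring extension which is finitely generated as an $A$-module ([1], Proposition 5.1). $\square$

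The openness of $G(A)$ was used only in the last line of the proof of Theorem 2.1. Question 4 of [4] asks whether the corresponding hypothesis of fullness can be omitted. It cannot, even when every element of $B$ satisfies a monic quadratic equation over $A$.

EXAMPLE 2.3. Let $I=[0,1]$. We first choose a sequence $(\lambda_j)$ in $\mathbb C\setminus I$, dense in $\mathbb C$, such that the non-zero numbers $\mu_j=1-1/\lambda_j$ are multiplicatively independent. This means that a finite product $\prod\mu_j^{m_j}$ with integer exponents equals $1$ only when every $m_j$ is $0$.

To do this, let $W_1,W_2,\ldots$ be open discs forming a base for the topology of $\mathbb C\setminus I$. Given $\lambda_1,\ldots,\lambda_{k-1}$, there are only countably many $\lambda$ such that $(1-1/\lambda)^m$ lies in the group generated by $\mu_1,\ldots,\mu_{k-1}$ for some integer $m\neq0$. Take $\lambda_k\in W_k$ different from all of these.

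Let $A$ be the algebra of rational functions whose finite poles are among the $\lambda_j$, with the uniform norm on $I$. Its invertible elements are the finite products
$$h(z)=\gamma\prod_j(z-\lambda_j)^{m_j}\qquad(\gamma\in\mathbb C\setminus\{0\},\ m_j\in\mathbb Z).\tag{2}$$
These are dense in $A$: given a non-zero element of $A$, factorise its numerator and replace each zero by a nearby $\lambda_j$.

Now let
$$B=\{(f,g)\in A\times A: f(0)=g(0),\ f(1)=g(1)\},$$
with coordinatewise operations and the norm $\max(\|f\|,\|g\|)$. Identify $A$ isometrically with the diagonal. The element $(f,g)$ is a root of $(x-f)(x-g)\in A[x]$, so $B$ is an integral extension of $A$.

Suppose that $(f,g)\in G(B)$. Then $h=f/g$ belongs to $G(A)$ and $h(0)=h(1)=1$. Writing $h$ as in (2), we obtain
$$1=h(1)/h(0)=\prod_j\mu_j^{m_j}.$$
So every $m_j$ is $0$, whence $h=1$ and $f=g$. Thus $G(B)$ lies in the diagonal, which is closed in $B$ and does not contain the element $(0,z(z-1))$ of $B$. Therefore $G(B)$ is not dense in $B$. $\square$

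## 3. Open Questions

The argument above leaves the following questions untouched.

**1.** Let $A$ be a Banach algebra such that some Arens-Hoffman extension of $A$ has dense invertible group. Must $G(A)$ be dense in $A$? This is Question 3 of [4].

**2.** Can the topological stable rank of an integral extension of a Banach algebra $A$ exceed that of $A$? By Corollary 2.2 it cannot when $A$ has rank one. See [8] for related results.
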